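# Critical relations from thermodynamic stability alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems whose specific heat is anomalous on a surface $T=T_C(y)$, where $y$ stands for the pressure and any other intensive variables. The Ehrenfest–Pippard relations express quotients of response functions through $\nabla T_C$. They are usually derived from an assumed form of the singular part of the Gibbs potential. We derive them from its concavity, at almost every point where $\nabla T_C$ exists, with no smoothness assumption on the potential or the surface. For locally averaged response functions they hold for every monotone divergence of the specific heat, with exponents and amplitudes depending arbitrarily on $y$. They also hold for finite jumps. For an arbitrary unbounded anomaly we prove an additive form of the relations. The main tool is a theorem on second differences of convex functions along Lipschitz curves. Examples show that the exceptional null set, the averaging and a restriction on oscillations of the anomaly cannot be removed.

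## 1 Introduction

At a continuous phase transition the anomalies of different response functions are proportional to each other, with coefficients fixed by the slopes of the critical surface. This was found by Ehrenfest [1] for finite jumps, and by Pippard [2] and Buckingham and Fairbank [3] for $\lambda$-transitions. Matlak and Grabiec [4] derived a family of such relations and cross-relations, and found the same family for power-law and logarithmic divergences.

These derivations need information on how the singularity varies along the critical surface. In Ref. [4] the law $\Delta c=A(T_C-T)^{-\alpha}$ is treated as exact, $\alpha$ is constant, and $A$ and $T_C$ are differentiated twice. Tisza and Quay [5] assume that the singular part of the potential is a function of $T-T_C$. Griffiths and Wheeler [6] postulate the corresponding distinction between directions parallel and transverse to the surface. The closest arguments from stability that we know are those of Rice [7] and of Wheeler and Griffiths [8], which restrict the divergence of $c_V$ along a line. The general theorems on convex functions do not reach a $\lambda$-surface. Alexandrov's theorem [9] allows an exceptional set of zero volume. Alberti's rank-one theorem [10] concerns the singular part of the Hessian measure, which gives no weight to a surface without latent heat or other first-order jumps.

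Here we prove that the assumed structure follows from stability at almost every critical point. Of $T_C$ we require only the existence of the gradient which appears in the relations. This generality matters in microscopic models, where correlation inequalities readily give Lipschitz continuity of $T_C$ but not smoothness. To our knowledge, Theorem 1 and the Lemma on which it rests are new.

## 2 Concave Gibbs potentials and critical relations

Let $Z(T,y)$ be a concave function on an open convex set of states, with $T>0$ and $y\in\mathbb R^n$. We write
$$S=-\frac{\partial Z}{\partial T},\qquad X_i=\frac{\partial Z}{\partial y_i},\qquad c=T\frac{\partial S}{\partial T}.$$
For example, $y=(p,\mu)$ gives $X=(V,-N)$. Where $Z$ is not differentiable, $(-S,X)$ may be any supergradient. Second derivatives are understood as measures.

Let $T_C(y)$ be any function on an open set whose graph lies in the domain of $Z$, and let $Y$ be the set where it is differentiable. Fix $y\in Y$ and put $x=(T_C(y),y)$ and $b=\nabla T_C(y)$. Values at $x$ carry the index $C$. The anomaly on the isobar through $x$ is measured by
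$$\sigma(r)=\frac{S(T_C+r,y)-S(T_C-r,y)}{2r},\qquad \sigma^*(r)=\sup_{r\le u\le r_0}\sigma(u),\tag{1}$$
where $r_0$ is small and fixed. Thus $\sigma(r)$ is the mean of $c/T$ over a temperature window.

We label the state $(T_C(y)+\theta+b\cdot h,\;y+h)$ by $(\theta,h)$, so that $\theta=0$ is the tangent plane of the critical surface. Let $Q_r$ be the cell $|\theta|<r$, $|h_i|<r$, and let $\langle\cdot\rangle_r$ be the mean over it. Put $f=-Z$ and $\xi=(S_C,-X_C)$. For the state $z$ labelled by $(\theta,h)$ define
$$\Phi(\theta,h)=f(z)-f(x)-\xi\cdot(z-x),\qquad \psi(\theta)=\Phi(\theta,0).$$
The function $\Phi$ is convex and nonnegative. The chain rule and the Maxwell relations give
$$\Phi_\theta=S-S_C,\qquad \Phi_{h_i}=b_i(S-S_C)-(X_i-X_{i,C}),\qquad \Phi_{\theta\theta}=\frac cT,\tag{2}$$
$$\frac{\partial X_i}{\partial T}-b_i\frac cT=-\Phi_{\theta h_i},\qquad
\frac{\partial X_i}{\partial y_j}+b_ib_j\frac cT=-\Phi_{h_ih_j}+b_i\Phi_{\theta h_j}+b_j\Phi_{\theta h_i}.\tag{3}$$

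**Theorem 1.** *For almost every $y\in Y$ at which $\sigma$ is unbounded, we have, as $r\to0$ and uniformly in $Q_r$,*
$$\Phi(\theta,h)=\psi(\theta)+o\big(r^2\sigma^*(r)\big),\tag{4}$$
$$X_i-X_{i,C}=b_i\,(S-S_C)+o\big(r\sigma^*(r)\big).\tag{5}$$
*Moreover,*
$$\Big\langle\Big|\frac{\partial X_i}{\partial T}-b_i\frac cT\Big|\Big\rangle_r+\Big\langle\Big|\frac{\partial X_i}{\partial y_j}+b_ib_j\frac cT\Big|\Big\rangle_r=o\big(\sigma^*(r)\big).\tag{6}$$

Formula (4) is, to leading order, the form of the potential assumed in Refs. [4] and [5]. The proof uses the quantities
$$D(x,v)=f(x+v)+f(x-v)-2f(x),\qquad H(x,r)=\sup_{|v|\ge r}\frac{D(x,v)}{|v|^2},$$
and the following statement, proved in Appendix A.

**Lemma.** *Let $f$ be convex and Lipschitz on $\mathbb R^d$, and let $\gamma:[0,1]\to\mathbb R^d$ be Lipschitz. For almost every $s$, either $H(\gamma(s),r)$ stays bounded as $r\to0$, or*
$$D\big(\gamma(s),r\gamma'(s)\big)=o\big(r^2H(\gamma(s),r)\big).$$

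*Proof of Theorem 1.* The statement is local. We may therefore replace $f$ by the supremum of its supporting affine functions at the points of a compact ball, which is globally Lipschitz.

The set $Y$ is covered by countably many sets, on each of which $T_C$ agrees with a Lipschitz function $g:\mathbb R^n\to\mathbb R$. At almost every point of such a set $\nabla g=\nabla T_C$ (Ref. [11], §3.1). Apply the Lemma to the curves $s\mapsto(g(y+se_i),y+se_i)$. The exceptional set is Borel, so Fubini's theorem applies. Write $H(r)=H(x,r)$. At almost every $y$ where $H$ is unbounded we obtain
$$\Phi(0,re_i)+\Phi(0,-re_i)=o(r^2H(r)),\qquad i=1,\dots,n.$$
The cube $|h_i|\le Kr$ lies in the convex hull of the points $\pm nKre_i$, and $H$ is nonincreasing. Hence, for every fixed $K\ge1$,
$$\Phi(0,h)=o(r^2H(r))\qquad\text{for }|h_i|\le Kr.\tag{7}$$

We next compare $H$ with $\sigma^*$. Convexity of $\psi$ gives
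$$\tfrac12u^2\sigma(u/2)\le\psi(u)+\psi(-u)\le2u^2\sigma(u).\tag{8}$$
The first inequality implies $\sigma^*\le2H$. Conversely, suppose that $H$ is unbounded and (7) holds. A displacement $v$ of length $u$ has coordinates with $|\theta|,|h|\le Ku$, where $K=1+|b|$. We use
$$\Phi(\theta,h)\le\tfrac12\psi(2\theta)+\tfrac12\Phi(0,2h).\tag{9}$$
By (7)–(9) there is $u_0>0$ such that $D(x,v)/u^2\le4K^2\sigma^*(u)+\frac12H(u)$ for $u\le u_0$. Taking the supremum over $u\ge r$ gives
$$H(r)\le2H(u_0)+8K^2\sigma^*(r).$$
Thus, at almost every $y\in Y$, *the functions $H$ and $\sigma^*$ are either both bounded or both unbounded, and in the second case they are comparable.*

Assume the second case. By the definition of $H$ and convexity, $\Phi\le Cr^2H(r)$ on $Q_{2r}$. For $(\theta,h)\in Q_r$ and any fixed $K\ge1$, the supporting-plane inequality, (9) and (7) give
$$\pm Kr\,\Phi_{h_i}(\theta,h)\le\Phi(\theta,h\pm Kre_i)\le Cr^2H(r)+o(r^2H(r)),$$
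where $C$ does not depend on $K$. Since $K$ is arbitrary, $\Phi_{h_i}=o(rH(r))$ on $Q_r$. This is (5), and integration in $h$ gives (4).

We also have $\Phi_\theta=O(rH(r))$ on $Q_r$. Integrating along coordinate lines, we find
$$\langle\Phi_{h_ih_i}\rangle_r=o(H(r)),\qquad \langle\Phi_{\theta\theta}\rangle_r=O(H(r)).$$
The Hessian of $\Phi$ is a positive semidefinite matrix measure, so $\langle|\Phi_{uv}|\rangle_r^2\le\langle\Phi_{uu}\rangle_r\langle\Phi_{vv}\rangle_r$ for any two coordinates $u,v$. With (3) this proves (6). ∎

To form quotients we need a lower bound on the denominator. We call the anomaly at $y$ *regular* if $\sigma(r)\to\infty$ and $\sigma^*(r)=O(\sigma(r))$. This condition involves one isobar only. For each $h$, the integral of $\Phi_{\theta\theta}$ over $|\theta|<r$ is at least $[\Phi(r,h)+\Phi(-r,h)-2\Phi(0,h)]/r$. Hence (4) and (8) give
$$\langle c/T\rangle_r\ge\tfrac14\sigma(r/2)-o(\sigma^*(r)).\tag{10}$$
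For a regular anomaly the right-hand side is at least a constant times $\sigma^*(r)$. Dividing (6) by (10), we obtain the critical relations
$$\lim_{r\to0}\frac{\langle\partial X_i/\partial T\rangle_r}{\langle c\rangle_r}=\frac{\partial\ln T_C}{\partial y_i},\tag{11}$$
$$\lim_{r\to0}\frac{\langle\partial X_i/\partial y_j\rangle_r}{\langle c\rangle_r}=-\frac{\partial\ln T_C}{\partial y_i}\,\frac{\partial T_C}{\partial y_j}\tag{12}$$
at almost every $y\in Y$ with a regular anomaly. Eliminating $\nabla T_C$ gives the cross-relations
$$\lim_{r\to0}\frac{\langle\partial X_i/\partial y_j\rangle_r}{\langle c\rangle_r}=-T_C\lim_{r\to0}\frac{\langle\partial X_i/\partial T\rangle_r}{\langle c\rangle_r}\;\lim_{r\to0}\frac{\langle\partial X_j/\partial T\rangle_r}{\langle c\rangle_r}.\tag{13}$$
These have the form of Eqs. (18)–(22) and (24)–(26) of Ref. [4]. No reference system is needed, since a bounded background drops out.

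If the anomaly is unbounded but not regular, (11)–(13) still hold along every sequence $r\to0$ with $\sigma(r/2)\ge\frac12\sigma^*(r/2)$. Such a sequence always exists.

Because (6) contains absolute values, it also controls the unaveraged quotients. Suppose that the anomaly is regular and the second derivatives are integrable functions, and fix $\delta>0$. Consider the states of $Q_r$ at which an unaveraged quotient differs from its value in (11) or (12) by more than $\delta$. By Chebyshev's inequality they carry a vanishing fraction of $\int_{Q_r}c$.

In Ref. [4], $N$ and $V$ also serve as independent variables. The potentials are convex in these, so we have used the conjugate fields instead. For a divergent specific heat the slopes with respect to $N$ and $V$ are trivial in any case. Unless they vanish, Eqs. (21), (33) and (34) of Ref. [4] force $\partial\mu/\partial N\to-\infty$ or $\partial p/\partial V\to+\infty$, contrary to stability (cf. Refs. [7], [8]).

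## 3 Power-law, logarithmic and finite anomalies of the specific heat

Suppose that on an isobar $c(T_C+\theta)+c(T_C-\theta)$ is comparable to an integrable function of $\theta>0$ which increases to infinity as $\theta\downarrow0$. The mean of such a function over $(0,r)$ is monotone in $r$, so the anomaly is regular. This includes
$$c\sim A_\pm(y)\,|T-T_C|^{-\alpha_\pm(y)}\quad(0<\alpha_\pm<1),\qquad c\sim A_\pm(y)\,\big|\ln|T-T_C|\big|^{a(y)}\quad(a>0),$$
as well as their products and iterated logarithms. The amplitudes and exponents need not be continuous in $y$, and the type of law may change from one isobar to another. Relations (11)–(13) hold almost everywhere in all these cases. A latent heat also gives a regular anomaly, and (5) then reduces to the Clausius–Clapeyron equation.

On any side of the transition where $|S-S_C|\ge\mathrm{const}\cdot|\theta|\sigma^*(|\theta|)$, formula (5) gives a true limit along the isobar:
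$$\lim_{T\to T_C}\frac{X_i(T,y)-X_{i,C}}{S(T,y)-S_C}=\frac{\partial T_C}{\partial y_i}.\tag{14}$$

If $\nabla T_C$ is Lipschitz, a simpler argument gives a rate on each side separately. In this case $f(T_C(y),y)$ is locally convex up to a quadratic function. Alexandrov's theorem then gives $\Phi(0,h)=O(|h|^2)$ at almost every $y$. By (9),
$$u\,|\Phi_{h_i}(\theta,0)|\le\tfrac12\psi(2\theta)+Cu^2$$
for small $u>0$. Optimizing over $u$, we find
$$|X_i-X_{i,C}-b_i(S-S_C)|\le C\sqrt{\psi(2\theta)}.$$
For the laws above, the error in (14) is therefore $O(c^{-1/2})$, even if $\alpha_+\ne\alpha_-$. This argument needs bounded curvature of the critical surface. The Lemma replaces it for a general $T_C$.

We turn to finite jumps, as in classical superconductors. Only the specific heat is assumed to have one-sided limits.

**Theorem 2.** *For almost every $y\in Y$ at which the limits $\sigma_\pm=\lim_{\theta\to\pm0}[S(T_C+\theta,y)-S_C]/\theta$ exist and are finite, there are a quadratic form $q$ and a vector $a$ such that*
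$$\Phi(\theta,h)=q(h)+\theta\,a\cdot h+\tfrac12\sigma_\pm\theta^2+o(\theta^2+|h|^2)\qquad(\pm\theta\ge0).\tag{15}$$

*Proof.* As before we replace $T_C$ by a Lipschitz function $g$, and write $x(y)=(g(y),y)$. By the proof of Theorem 1, $H$ is bounded at almost every point under consideration. By the theorems of Egorov and Lusin, it suffices to treat a measurable set $E$ on which $H\le m$, the functions $\sigma_\pm$ are continuous, and $\psi(\theta)=\frac12\sigma_\pm\theta^2+o(\theta^2)$ uniformly.

For $y\in E$, let $r\to0$ in the elementary estimate (A.7). We see that $f$ is differentiable at $x(y)$, and that
$$|\zeta-\nabla f(x(y))|\le5m\,|z-x(y)|\quad\text{for every subgradient $\zeta$ of $f$ at any point $z$.}\tag{16}$$
Hence $\nabla f(x(y))$ is Lipschitz on $E$ and has a Lipschitz extension. Let $y$ be a density point of $E$ at which this extension and $g$ are differentiable.

For small $h$ choose $h'$ with $y+h'\in E$ and $h'-h=o(|h|)$. The point $x(y+h')$ has coordinates $(\theta',h')$ with $\theta'=o(|h|)$. By (16), the subgradients of $\Phi$ at $(\theta',h')$ and at $(0,h)$ equal a fixed linear function of $h$, up to $o(|h|)$. Let $a\cdot h$ be its $\theta$-component. Integration along rays gives $\Phi(0,h)=q(h)+o(|h|^2)$ for a quadratic form $q$.

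The uniform expansion on the isobar $y+h'$ now shows that $\Phi(\theta'+\theta,h')$ equals the right-hand side of (15). By (16), moving from $(\theta'+\theta,h')$ to $(\theta,h)$ changes $\Phi$ by $o(\theta^2+|h|^2)$. ∎

The two Hessians in (15) differ only in their $\theta\theta$ entry. By (3), the jumps of the response functions defined by these expansions obey
$$\Delta\frac{\partial X_i}{\partial T}=\frac{\partial\ln T_C}{\partial y_i}\,\Delta c,\qquad
\Delta\frac{\partial X_i}{\partial y_j}=-\frac{\partial\ln T_C}{\partial y_i}\frac{\partial T_C}{\partial y_j}\,\Delta c .\tag{17}$$

As a microscopic example, consider a translation-invariant, finite-range Ising ferromagnet on $\mathbb Z^d$, $d\ge2$, in zero field. Let $y=(J_1,\dots,J_n)$ be its positive pair couplings, including all nearest-neighbour ones. The free energy per site is $Z=-TP(J/T)$ with $P$ convex, so $Z$ is concave in $(T,J)$. The critical temperature is homogeneous of degree one in $J$, and it is nondecreasing in each $J_i$ by Griffiths' inequalities [12]. Thus $\ln T_C$ is Lipschitz in the variables $\ln J_i$, and $Y$ has full measure.

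Consequently, *for almost every choice of couplings, either $\sigma$ is bounded at the critical point or (4)–(6) hold*. Here $-X_i$ is the spin correlation summed, per site, over bonds of type $i$. This statement needs no scaling hypothesis and no exact solution.

## 4 Conclusions

The universality of the critical relations, observed in Ref. [4] for two special laws, is a consequence of thermodynamic stability. At almost every point where the critical surface has a slope, an unbounded specific heat forces the potential to depend, to leading order, on a single variable. Relations (11)–(13) follow for every regular anomaly, and relations (17) hold for finite jumps.

Appendix B shows that the three qualifications in (11)–(13) are necessary: the exceptional null set, the averaging, and the regularity of the anomaly. We have not treated the subleading singularities at a finite cusp ($\alpha<0$), nor decided whether the specific heat diverges in any particular model.

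## Appendix A

We prove the Lemma. We regularize $f$ by a Lasry–Lions envelope [13]; a geometric version of this envelope was used in Ref. [14] to prove Alexandrov's theorem. We regularize $\gamma$ by a taut string, a device familiar from statistics [15]. Summing squared deviations over scales is in the spirit of Jones [16]. The essential step is to couple the two regularizations so that the estimate (A.6) telescopes.

**Envelopes.** For $L>0$, let $f_L$ be the infimum of all quadratic functions with Hessian $L\,\mathrm{Id}$ which lie above $f$. Explicitly,
$$f_L(x)=\min_w\big[A_L(w)+\tfrac L2|x-w|^2\big],\qquad A_L(w)=\sup_v\big[f(w+v)-\tfrac L2|v|^2\big].$$
The function $A_L$ is finite and convex, and $f_L$ is its Moreau envelope. Therefore [17] $f_L$ is convex and differentiable, and
$$|\nabla f_L(z)-\nabla f_L(z')|^2\le L\,\big(\nabla f_L(z)-\nabla f_L(z')\big)\cdot(z-z').\tag{A.1}$$
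In particular, $\nabla f_L$ is $L$-Lipschitz.

We have $f\le f_{L'}\le f_L$ for $L'\ge L$. Indeed, adding $\frac12(L'-L)|z-x|^2$ to a majorant does not change its value at $x$. Put
$$\rho_L=\sqrt{2(f_L-f)/L},\qquad\text{so that}\qquad\rho_{4L}\le\tfrac12\rho_L .$$
If $\zeta$ is a subgradient of $f$ at $x$, then for all $v$
$$0\le(f_L-f)(x+v)\le(f_L-f)(x)+(\nabla f_L(x)-\zeta)\cdot v+\tfrac L2|v|^2 .$$
Minimizing over $v$ gives
$$|\nabla f_L(x)-\zeta|\le L\rho_L(x).\tag{A.2}$$

**Taut strings.** Let $L_k=4^k$ and $\rho_k(s)=\rho_{L_k}(\gamma(s))$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2([0,1];\mathbb R^d)$. The sets
$$\mathcal K_k=\{\varphi\in W^{1,2}([0,1];\mathbb R^d):\ |\varphi(s)-\gamma(s)|\le\rho_k(s)\text{ for all }s\}$$
are closed and convex, decrease with $k$, and contain $\gamma$. By weak compactness there is a minimizer $\gamma_k$ of $\|\varphi'\|$ on $\mathcal K_k$. It satisfies
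$$\|\gamma_k'\|\le\|\gamma'\|,\qquad(\gamma_k',\varphi'-\gamma_k')\ge0\quad\text{for all }\varphi\in\mathcal K_k.\tag{A.3}$$
Put $p_k=(\gamma_k',\gamma_{k+1}'-\gamma_k')\ge0$ and $d_k=\|\gamma_{k+1}'-\gamma_k'\|$. Then
$$d_k^2+2p_k=\|\gamma_{k+1}'\|^2-\|\gamma_k'\|^2.$$

Define
$$\xi_k=\nabla f_{L_k}\circ\gamma_k\in W^{1,2},\qquad E_k=(\xi_k',\gamma_k')/L_k.$$
Passing to derivatives in (A.1), we obtain
$$\|\xi_k'\|^2\le L_k^2E_k .\tag{A.4}$$
By (A.2) and the Lipschitz bound on $\nabla f_{L_k}$, every subgradient $\zeta$ of $f$ at $\gamma(s)$ satisfies
$$|\xi_k(s)-\zeta|\le2L_k\rho_k(s).\tag{A.5}$$
Since $L_{k+1}\rho_{k+1}\le2L_k\rho_k$, it follows that $|\xi_{k+1}-\xi_k|\le6L_k\rho_k$. Hence the curve
$$\varphi=\gamma_{k+1}-\frac{\xi_{k+1}-\xi_k}{12L_k}$$
stays within $\rho_{k+1}+\frac12\rho_k\le\rho_k$ of $\gamma$. It is thus admissible in (A.3), which gives
$$(\xi_{k+1}'-\xi_k',\gamma_k')\le3L_{k+1}p_k.$$

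We insert this and (A.4) into the identity
$$L_{k+1}E_{k+1}=(\xi_{k+1}',\gamma_{k+1}'-\gamma_k')+(\xi_{k+1}'-\xi_k',\gamma_k')+L_kE_k .$$
The result is $E_{k+1}\le\sqrt{E_{k+1}}\,d_k+3p_k+\frac14E_k$. Using $\sqrt{E_{k+1}}\,d_k\le\frac12E_{k+1}+\frac12d_k^2$, we get
$$E_{k+1}\le\tfrac12E_k+3\big(\|\gamma_{k+1}'\|^2-\|\gamma_k'\|^2\big).\tag{A.6}$$
Also $E_0\le\|\gamma_0'\|^2$, by (A.4). Summation of (A.6) yields $\sum_kE_k\le6\|\gamma'\|^2$.

Now put
$$\omega_k(s)=\sup_{s'\ne s}\frac{|\xi_k(s')-\xi_k(s)|}{L_k|s'-s|}.$$
This function is bounded by the uncentred maximal function of $|\xi_k'|/L_k$. The Hardy–Littlewood inequality in $L^2$ and (A.4) give $\sum_k\|\omega_k\|^2\le C\sum_kE_k<\infty$. Therefore $\omega_k(s)\to0$ for almost every $s$.

**The pointwise estimate.** Fix $s\in(0,1)$ such that $\omega_k(s)\to0$, the derivative $\tau=\gamma'(s)$ exists, and $H(\gamma(s),r)\to\infty$. Subtracting an affine function from $f$ does not change $D$, $H$, $\rho_k$, $\gamma_k$ or $\omega_k$. We may therefore assume that $\gamma(s)=0$ and $f\ge f(0)=0$. Put $M=H(0,r)$ and $R=1+\operatorname{Lip}\gamma$. Below, the constants $C$ depend only on $R$.

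For $|z|\ge r$ we have $f(z)\le D(0,z)\le M|z|^2$. By convexity, $f(z)\le M(r^2+|z|^2)$ for all $z$. Let $\zeta_z$ be a subgradient at $z$. Applying the supporting-plane inequality to a step of length $r+|z|$ in the direction of $\zeta_z$, we find
$$|\zeta_z|\le5M(r+|z|).\tag{A.7}$$
For $|z|\le Rr$ and any $v$, this gives
$$f(z+v)-f(z)-\zeta_z\cdot v\le(\zeta_{z+v}-\zeta_z)\cdot v\le\beta|v|+5M|v|^2,\qquad\beta=10(R+1)Mr.$$
If $L\ge20M$, the last expression is at most $\beta^2/L+\frac L2|v|^2$. By the definition of $f_L$, it follows that $f_L(z)-f(z)\le\beta^2/L$.

Fix a small $\varepsilon\le1/20$, and choose $k$ so that $L=L_k$ satisfies $M/\varepsilon\le L<4M/\varepsilon$. Note that $k\to\infty$ as $r\to0$. On the ball $|z|\le Rr$ we have
$$0\le f_L-f\le C\varepsilon Mr^2,\qquad\rho_L\le C\varepsilon r.\tag{A.8}$$
For $\varepsilon$ small enough in terms of $R$, the points $z_0=\gamma_k(s)$ and $z_\pm=\gamma_k(s\pm r)$ lie in this ball, and
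$$|z_0|\le C\varepsilon r,\qquad|z_\pm\mp r\tau|\le C\varepsilon r+o(r).\tag{A.9}$$

Convexity of $f_L$ gives $f_L(z_\pm)\le f_L(z_0)+\xi_k(s\pm r)\cdot(z_\pm-z_0)$. Adding the two inequalities and using $f\le f_L$, we obtain
$$f(z_+)+f(z_-)\le2f_L(z_0)+\xi_k(s)\cdot(z_++z_--2z_0)+C\omega_k(s)Lr^2 .$$
By (A.7)–(A.9), $f_L(z_0)\le C\varepsilon Mr^2$. By (A.5) with $\zeta=0$ and (A.8), $|\xi_k(s)|\le CMr$. Finally, (A.7) and (A.9) allow us to replace $z_\pm$ by $\pm r\tau$ at a cost of $CMr^2(\varepsilon+o(1))$. Altogether,
$$D(0,r\tau)\le CMr^2\big(\varepsilon+o(1)+\omega_k(s)/\varepsilon\big).$$
Letting $r\to0$ and then $\varepsilon\to0$ proves the Lemma. ∎

## Appendix B

In the following examples $n=1$, $X=V$, $f=-Z$ and $0<\alpha<1$. In the first two, $T_C$ is constant and $\theta=T-T_C$.

**The exceptional set is necessary.** The function
$$f=|\theta|^{2-\alpha}+\big(\theta^2+(\theta+y)^2\big)^{1-\alpha/2}$$
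is convex, and $c\sim A(y)|\theta|^{-\alpha}$ on every isobar. At $y=0$, however, the quotient in (14) equals $-1/(2+2^{\alpha/2})$, whereas $T_C'=0$. Relation (11) fails there too. Indeed, by homogeneity its quotient tends to a nonzero limit: $f_y(r,y)>f_y(-r,y)$ for all $|y|<r$, because $f_y$ has the sign of $\theta+y$.

**The averaging is necessary.** Let $t_k=4^{-k}$ and $\kappa_k=e^{-1/t_k}$. Let $0\le\chi\le1$ be smooth, supported in $(\frac12,2)$ and equal to $1$ on $[1,\frac32]$. Choose smooth functions $v_k$ of period $\kappa_kt_k/2$ with
$$|v_k|,\ |v_k'|\le\kappa_k,\qquad v_k''\ge-\kappa_k,\qquad\max v_k''=\kappa_k^{-3/2}.$$
It suffices to take for $v_k''$ a sufficiently narrow periodic bump minus its mean. Put
$$f=|\theta|^{2-\alpha}+\theta^2+y^2+\sum_{k\ge k_0}\chi(\theta/t_k)\,v_k(y-\kappa_k\theta).$$
The terms of the sum have disjoint supports. The Hessian of the $k$-th term is
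$$\chi\,v_k''\,(-\kappa_k,1)\otimes(-\kappa_k,1)+O(\kappa_k/t_k^2).$$
Hence, for large $k_0$, the function $f$ is convex, of class $C^1$, and smooth for $\theta\ne0$. The sum contributes $O(\kappa_k^{1/2})$ to $c/T$, which is smaller than every power of $\theta$.

As $\theta$ runs over $[t_k,\frac32t_k]$, the argument of $v_k$ covers a full period. Thus $\partial V/\partial T=-f_{\theta y}$ reaches the value $\kappa_k^{-1/2}$ there. On *every* isobar,
$$\limsup_{T\to T_C}\frac{\partial V/\partial T}{c}=\infty .$$
So an asymptotic power law for $c$ does not imply the pointwise limits of Ref. [4], even if it is accurate to all orders.

**The regularity of the anomaly is necessary.** We construct a stable system with $T_C\in C^1$ and $\sigma\to\infty$ everywhere, for which (12) fails almost everywhere.

Fix $M\ge1$ and $0<\eta<1$, and make the following choices.

- Take finitely many disjoint closed intervals $I_j\subset(0,1)$ of total length greater than $1-\eta$. Take them so short that there are smooth $1$-periodic functions $v_j$ with $v_j''=M$ on $I_j$ and $v_j''\ge-\eta$ everywhere.
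- Take a smooth $1$-periodic function $u$, with $|u'|\le\eta$, which has distinct constant values $t_j$ on the $I_j$.
- Take smooth cutoffs $0\le\chi_j\le1$ with disjoint compact supports, where $\chi_j=1$ near $t_j$.

Put
$$W(t,y)=\Psi(t)+\sum_j\chi_j(t)v_j(y).$$
Here $\Psi''\ge0$ is smooth and compactly supported, equals $M$ near each $t_j$, and is at least $M$ near the range of $u$. On the supports of the $\chi_j'$ we take $\Psi''$ so large that $W_{tt}\ge M$ and the Hessian of $W+\eta y^2$ is nonnegative. This is possible because $W_{yy}+2\eta\ge\eta$. Then $W+\eta y^2$ is convex, $\nabla W$ is bounded, and $D^2W=M\,\mathrm{Id}$ near $\{t_j\}\times\operatorname{int}I_j$.

Given a smooth function $g$, define for $|y|<1$
$$\phi(T,y)=\ell^2W\Big(\frac{T-g(y)}\ell,\frac y\ell\Big)+2\eta y^2,\qquad\tilde g(y)=g(y)+\ell\,u(y/\ell).$$
The curvature of $g$ contributes only $O(\ell)$ to $\phi_{yy}$. For small $\ell$, therefore, $\phi$ is convex, $|\nabla\phi|\le5\eta$, and $\phi_{TT}\ge M$ near the graph of $\tilde g$.

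We iterate this step, starting from a large constant $g_0$ and putting $g_k=\tilde g_{k-1}$. At step $k$ we take $\eta_k\le2^{-k}$ and
$$M_k\ge k\Big(1+\sup\Big|D^2\sum_{j<k}\phi_j\Big|\Big).$$
After the step we choose $r_k\le2^{-k}$ with the following property. For all $y$ outside a set of measure $5\eta_k$, the disc of radius $kr_k$ about $(g_k(y),y)$ lies in the region where $D^2W=M_k\mathrm{Id}$.

We take all later $\eta_j$ and $\ell_j$ so small that $T_C=\lim g_j$ and $f=\sum\phi_j$ exist, and that
$$|T_C-g_k|\le r_k,\qquad\sum_{j>k}|\nabla\phi_j|\le r_k.$$
We also keep the graph of $T_C$ in the interior of the region where $\partial_T^2\phi_k\ge M_k$. Then $f$ is convex, $T_C\in C^1$, and $\sigma(r)\to\infty$ at every $y$.

By the Borel–Cantelli lemma, almost every $y$ avoids the exceptional sets for all large $k$. At such a point the term $\phi_k$ dominates on the scale $r_k$, and $g_{k-1}'\to T_C'$ uniformly. Hence
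$$\frac{\Phi(r_k\theta,r_kh)}{M_kr_k^2}\longrightarrow\frac{\theta^2+h^2}2$$
locally uniformly. The gradients converge as well, by convexity, and so do the cell means of the second derivatives. By (3), the quotient in (12) tends along $r_k$ to $-(1+b^2)/T_C$ instead of $-b^2/T_C$. In particular, $\sigma^*$ cannot be replaced by $\sigma$ in Theorem 1.
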